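# Counting scalar fields with gravitational waves from the first order electroweak phase transition

Claude

*Autonomous unpublished manuscript*

## Abstract

Gravitational waves from the electroweak phase transition are known to be sensitive to the number of scalars in the $O(N)$ singlet model. We show that they bound this number without any assumption of $O(N)$ symmetry. We consider all sectors of $N$ scalars with positive semidefinite, possibly non-commuting, bare mass and Higgs portal matrices. At a given triple Higgs boson coupling, the $O(N)$ model without a bare mass has the highest one-loop thermal potential and the lowest transition temperature of all these sectors, provided that its scalar mass is at least $\sqrt5$ times the temperature. The proof uses no high temperature expansion. It gives lower bounds on $N$, on the triple Higgs boson coupling and on the largest scalar mass, which are optimal at one loop and remain valid after ring resummation. We also bound $N$ by the transition temperature $T_t$ and the strength $\alpha$ alone. For example, $T_t=70$ GeV and $\alpha\geq0.24$ require at least 13 new real scalars.

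## I. Introduction

The mass of the Higgs boson is now well measured, but the number of scalar fields that accompany it is unknown. Additional scalars can make the electroweak symmetry break through a first order phase transition (1stOPT), as electroweak baryogenesis requires [1]. They then leave two traces. One is a shift of the triple Higgs boson coupling (the $hhh$ coupling) from its standard model (SM) value [2]. The other is a background of gravitational waves (GWs) [3], which LISA or DECIGO may observe.

Phase transitions driven by many singlets were studied by Espinosa et al. [4]. Kakizaki, Kanemura and Matsui [5] computed GW spectra in the $O(N)$ singlet model and found a strong dependence on $N$ and on the singlet mass. From this example they proposed GWs as a general probe of extended scalar sectors. Hashino et al. combined the GW signal with the $hhh$ coupling [6] and estimated how well the parameters of given models can be measured [7]. The analysis has since been extended to the nearly aligned Higgs effective theory [8] and to electroweak multiplets [9]. These studies are numerical and assume a spectrum with few parameters. They do not say what a fitted value of $N$ means if the true spectrum has another form.

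Three earlier observations are close to our result. Within the $O(N)$ model, a bare mass was found numerically to weaken the transition at fixed $hhh$ coupling [6]. Parameter scans show that the strength of the transition is correlated with the uplift of the zero temperature vacuum energy [10]. In a scale invariant model, small splittings of the portal couplings were noted to matter only at second order [11].

In this paper, we prove that the $O(N)$ model without a bare mass is the extreme case of a large class of scalar sectors. Consequently, the value of $N$ obtained by fitting this model at one loop to the transition temperature and the $hhh$ coupling is a lower bound on the true number of scalars. We also derive a bound that needs no collider input, and evaluate both bounds with closed formulae.

## II. General scalar sectors and the O(N) model

We add to the SM $N$ real scalars that are odd under a $Z_2$ symmetry, which stays unbroken. They may be singlets or components of electroweak multiplets. In a Higgs background $\varphi$ their mass matrix is

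$$
M^2(x)=\mu^2+xA,\qquad x=\varphi^2/v^2,\qquad \mu^2\geq0,\quad A\geq0. \tag{1}
$$

The real symmetric matrices $\mu^2$ and $A$ are otherwise arbitrary. We call the largest physical mass $m_{\max}$.

We measure the effective potential from the symmetric phase and write

$$
W(x,T)\equiv V_{\rm eff}(\varphi,T)-V_{\rm eff}(0,T)=W_{\rm SM}(x,T)+C(x)+F(x,T)+R(x,T). \tag{2}
$$

Here $W_{\rm SM}$ contains the tree potential and the unresummed one-loop terms of the top quark and the weak bosons. Loops of the Higgs and Nambu-Goldstone bosons are omitted, as in Ref. [6]. The terms $C$ and $F$ are the vacuum and thermal loops of the new scalars, and $R$ is the ring correction.

Counterterms keep $v$ and $m_h$ fixed, so that $C'(1)=C''(1)=0$, where primes denote $x$ derivatives. The vacuum uplift and the normalized $hhh$ coupling are

$$
E\equiv C(1),\qquad \kappa\equiv\frac{\lambda_{hhh}}{3m_h^2/v}=1+\frac{8W'''(1,0)}{3m_h^2v^2}.
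$$

For the SM part one has

$$
W_{\rm SM}(x,0)=\frac{m_h^2v^2}{8}\Big[x^2-2x+\frac34(\kappa_{\rm SM}-1)\,\omega(x)\Big],\qquad \omega(x)=4x-3x^2+2x^2\ln x, \tag{3}
$$

with $\kappa_{\rm SM}=1+(6m_W^4+3m_Z^4-12m_t^4)/(12\pi^2m_h^2v^2)$.

The thermal loop [12] is

$$
F=\frac{\pi^2T^4}{90}\,{\rm Tr}\big[P(\mu^2/T^2)-P(M^2(x)/T^2)\big],
$$

where $P$ is the pressure of a free boson, normalized to $P(0)=1$:

$$
P(y)=\frac{45}{\pi^4}\sum_{k\geq1}\frac{yK_2(k\sqrt y)}{k^2}
=\frac{45}{8\pi^4}\sum_{k\geq1}\int_0^\infty\frac{d\tau}{\tau^3}\,e^{-k^2/4\tau-y\tau}. \tag{4}
$$

The quantity $N_T\equiv{\rm Tr}\,P(\mu^2/T^2)\leq N$ counts the scalars that are thermally active in the symmetric phase.

Our reference is the one-loop $O(n)$ model with $\mu^2=0$ and common mass $m_S$. Its quantities carry a bar:

$$
\bar W=W_{\rm SM}+\bar E\,\omega(x)+\frac{\pi^2T^4}{90}\,n\big[1-P(m_S^2x/T^2)\big],
$$

$$
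\bar E=\frac{nm_S^4}{128\pi^2}=\frac{3}{32}m_h^2v^2(\bar\kappa-\kappa_{\rm SM}). \tag{5}
$$

We allow any real $n>0$, and compare $C$, $F$ and $R$ with Eq. (5) in turn.

Two standard inequalities are used. The Peierls inequality states that ${\rm Tr}f(X)\geq\sum_if(X_{ii})$ for convex $f$ in any orthonormal basis [13]. The Chebyshev inequality states that $\langle fg\rangle\geq\langle f\rangle\langle g\rangle$ for any probability average when $f$ and $g$ are monotonic in the same direction.

**Vacuum term.** The third derivative of $C$ is finite and independent of the counterterms. With $z$ the squared Euclidean momentum,

$$
C'''(x)=\frac1{16\pi^2}\int_0^\infty z\,dz\;{\rm Tr}\big[A(z+M^2)^{-1}\big]^3
=\frac1{16\pi^2}\int_0^\infty z\,dz\sum_j\int_0^{\lambda_j(z)}\frac{3\ell^2\,d\ell}{(1+x\ell)^4}.
$$

Here $\lambda_j(z)\geq0$ are the eigenvalues of $(z+\mu^2)^{-1/2}A(z+\mu^2)^{-1/2}$, so that those of $A(z+M^2)^{-1}$ are $\lambda_j/(1+x\lambda_j)$.

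We now use the counting argument of Birman and Schwinger [14]. By Sylvester's law of inertia, the number of $\lambda_j(z)$ above $\ell$ equals the number of eigenvalues of $A/\ell-\mu^2$ above $z$. Integrating this number against $z\,dz$ gives $\frac12{\rm Tr}(A/\ell-\mu^2)_+^2$, where $X_+$ is the positive part of $X$. Setting $u=x\ell$, we obtain

$$
q(x)\equiv32\pi^2xC'''(x)=3\int_0^\infty\frac{du}{(1+u)^4}\,{\rm Tr}\Big(A-\frac ux\mu^2\Big)_+^2. \tag{6}
$$

Since $\mu^2\geq0$, the function $q$ is nondecreasing, and $q\leq{\rm Tr}A^2\leq Nm_{\max}^4$.

Choose a basis in which $\mu^2={\rm diag}(\mu_i^2)$, and put $a_i=A_{ii}$. By the Peierls inequality, dropping the off-diagonal entries of $A$ cannot increase Eq. (6). The value for a diagonal sector is elementary, and hence

$$
q(x)\geq\sum_i\frac{a_i^3}{a_i+\mu_i^2/x}. \tag{7}
$$

Here and below, such fractions are zero when $a_i=0$.

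Let $\langle\cdot\rangle$ be the average over $0<t<1$ with density $2t$. Taylor's formula at $x=1$ gives, for $0\leq x\leq1$,

$$
128\pi^2\,[E-C(x)]=\big\langle(1-x/t)_+^2\,q(t)\big\rangle .
$$

In particular, $128\pi^2E=\langle q\rangle$. Both factors in the average are nondecreasing in $t$, and $\langle(1-x/t)_+^2\rangle=1-\omega(x)$, which also shows that $\omega\geq0$. The Chebyshev inequality therefore yields

$$
C(x)\leq E\,\omega(x)\qquad(0\leq x\leq1). \tag{8}
$$

Next we average Eq. (7), using Jensen's inequality and $\langle1/t\rangle=2$. Together with $\langle q\rangle\leq q(1)$, this gives

$$
\sum_i\frac{a_i^3}{a_i+2\mu_i^2}\;\leq\;128\pi^2E\;\leq\;q(1)=12\pi^2m_h^2v^2(\kappa-\kappa_{\rm SM})\;\leq\;Nm_{\max}^4. \tag{9}
$$

**Thermal term.** By Eq. (4), $P(y)$ is a probability average of $e^{-y\tau}$. It is thus decreasing and convex, and the Chebyshev inequality gives $P(y+y')\geq P(y)P(y')$. We also need

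$$
P(y)\leq\frac1{1+y/5}. \tag{10}
$$

To prove this, put $\chi(z)=z^2K_2(z)/2$, which decreases from $\chi(0)=1$. Then $P(y)=\sum_kk^{-4}\chi(k\sqrt y)/\zeta(4)\leq\chi(\sqrt y)$. Since $K_0<K_1$,

$$
-\frac{\chi}{d\chi/dz}=\frac{K_2}{K_1}=\frac2z+\frac{K_0}{K_1}\leq\frac2z+1\leq\frac{5+z^2}{2z}.
$$

Integration gives $\chi\leq5/(5+z^2)$, and Eq. (10) follows.

We now assume $E\leq\bar E$ and one of the two conditions

$$
\text{(i)}\quad N\leq n,\ \ m_S^2\geq5T^2;\qquad\qquad\text{(ii)}\quad N_T\leq n,\ \ m_S^2\geq12T^2. \tag{11}
$$

We set $T=1$ and fix $x>0$. The function $G(a)=1-P(ax)$ is increasing and concave, with $G(0)=0$. It lies below its tangent $c_0+c_1a$ at $a=m_S^2$, where $c_0\geq0$ and $c_1>0$. The Peierls inequality and the product inequality for $P$ give

$$
\frac{90}{\pi^2}F\leq\sum_i\big[P(\mu_i^2)-P(\mu_i^2+a_ix)\big]\leq\sum_iP(\mu_i^2)G(a_i)\leq c_0N_T+c_1\sum_ia_iP(\mu_i^2). \tag{12}
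$$

A bare mass permits a larger coupling $a_i$ at the same uplift. We must show that the suppression $P(\mu_i^2)$ outweighs this gain. For each field put $u=a_i/m_S^2$ and $w=\mu_i^2/m_S^2$. We claim that

$$
2uP(\mu_i^2)\leq\theta_i+\frac{u^3}{u+2w}, \tag{13}
$$

with $\theta_i=1$ in case (i) and $\theta_i=P(\mu_i^2)$ in case (ii). For $u\leq1/2$ it holds strictly by inspection, so let $u>1/2$.

In case (i), Eq. (10) gives $P(\mu_i^2)\leq1/(1+w)$. The claim then follows from the identity

$$
(1+w)(u+2w+u^3)-2u(u+2w)=(u-1)^2\big[u+w(u+2)\big]+2w^2\geq0 .
$$

In case (ii), Eq. (10) gives $1/P(\mu_i^2)\geq1+12w/5$. We use $2u-1\leq u^2$ and $2u-1\leq32u^3/27$, which are tangent inequalities at $u=1$ and $u=3/4$. Since $64/27<12/5$,

$$
(2u-1)(u+2w)\leq u^3\Big(1+\frac{64}{27}w\Big)\leq\frac{u^3}{P(\mu_i^2)},
$$

which is the claim. In both cases equality requires $u=1$ and $w=0$.

We sum Eq. (13) over the fields. The first term on the right sums to at most $n$ by Eq. (11). The second sums to at most $128\pi^2E/m_S^4\leq n$ by Eq. (9). Thus $\sum_ia_iP(\mu_i^2)\leq nm_S^2$, and Eq. (12) becomes

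$$
\frac{90}{\pi^2}F\leq n(c_0+c_1m_S^2)=n\big[1-P(m_S^2x)\big]. \tag{14}
$$

Equality forces $N=n$, $\mu^2=0$ and $A_{ii}=m_S^2$. When $\mu^2=0$ the basis is arbitrary, so equality also forces $A=m_S^2\mathbb 1$.

**Ring term.** We use the Arnold-Espinosa form [15], in which $R=V_r(x)-V_r(0)$ with

$$
V_r=-\frac T{12\pi}{\rm Tr}\big[(M^2+\Pi)^{3/2}-(M^2)^{3/2}\big].
$$

The thermal mass $\Pi$ is $T^2$ times any constant positive semidefinite matrix. It includes the effect of the self-couplings of the new scalars. The longitudinal gauge bosons add a term of the same form, because their mass matrix is also of the type (1). One finds

$$
V_r'=-\frac T{8\pi}{\rm Tr}\,A\big[(M^2+\Pi)^{1/2}-(M^2)^{1/2}\big],\qquad
V_r-T\partial_TV_r=\frac T{4\pi}{\rm Tr}\,\Pi\,(M^2+\Pi)^{1/2}. \tag{15}
$$

The square root is operator monotone [13]. Hence $R\leq0$, and the ring energy density $V_r-T\partial_TV_r$ is nondecreasing in $x$.

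Adding Eq. (8), Eq. (14) and $R\leq0$, we have proved the following.

**Theorem 1.** *Let a sector of the form (1) satisfy $E\leq\bar E$, which holds in particular if $\kappa\leq\bar\kappa$. Under either condition in Eq. (11), and with or without the ring term,*

$$
W(x,T)\leq\bar W(x,T)\qquad(0<x\leq1,\ T>0). \tag{16}
$$

*The inequality is strict unless the sector has the reference spectrum $N=n$, $\mu^2=0$, $A=m_S^2\mathbb 1$.*

At one loop, some condition on $m_S/T$ is necessary. At very high temperature $F\simeq xT^2\,{\rm Tr}A/24$, and a degenerate sector with $N=n$, $\mu^2>0$ and $E=\bar E$ has ${\rm Tr}A>nm_S^2$. The condition is mild for strong transitions: all benchmarks without a bare mass in Table I of Ref. [6] have $m_S>3.6\,T_t$.

Reference [5] instead resums by shifting the masses in the whole one-loop term [16]. Theorem 1 also holds in the on-shell form of that scheme, for unmixed singlets with $0\leq\Pi_i\leq a_i$, if the gauge bosons are resummed alike in $W$ and $\bar W$. Indeed, the shift changes $W$ by

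$$
\sum_i\int_0^{a_ix}dy\int_0^{\Pi_i}dw\;f_i(\mu_i^2+y+w),
$$

where $f_i(z)$ is the second derivative of the one-loop term with respect to the squared mass $z$. Convexity of $P$ gives $32\pi^2f_i(z)\leq\ln(z/m_i^2)\leq z/m_i^2-1$, with $m_i^2=\mu_i^2+a_i$. The mean of $z$ over the integration region is $\mu_i^2+(a_ix+\Pi_i)/2\leq m_i^2$, so the change is not positive.

## III. Bounds from gravitational waves

The GW spectrum is determined by the transition temperature $T_t$, the strength $\alpha$, the inverse duration $\tilde\beta$ and the wall velocity. As in Ref. [5], we define

$$
\alpha=\frac{\epsilon}{g_*\rho_1},\qquad\rho_1=\frac{\pi^2T_t^4}{30},\qquad\epsilon=-W+T\partial_TW,
$$

where $\epsilon$ is evaluated at $T_t$ and at the broken minimum $\varphi_B$. The acoustic peak alone does not determine all these parameters, but resolving the turbulent contribution as well can remove the degeneracy [7, 17]. We ask what a measurement of $T_t$, or of $T_t$ and $\alpha$, implies.

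We consider profiles $\varphi(\vec r)$ that are square integrable together with their gradient. Their values lie in $[0,2v]$, which keeps them away from the instability due to the top loop at large fields. Put $\mathcal K=\frac12\int(\nabla\varphi)^2d^3r$ and $\mathcal V=\int W\,d^3r$. Dilating the profile by a factor $L$ gives the action $L\mathcal K+L^3\mathcal V$. For $\mathcal V<0$ its maximum over $L$ is

$$
\mathcal S[\varphi]=\frac{2\,\mathcal K^{3/2}}{3\sqrt{-3\mathcal V}}. \tag{17}
$$

By the variational principle of Coleman, Glaser and Martin [18], the least bounce action is $S_3=\inf\mathcal S[\varphi]$, taken over profiles with $\mathcal V<0$. This infimum vanishes if the origin is unstable.

We define $T_t$ as the supremum of the temperatures with $S_3<sT$, where $s\simeq140$–$150$ is a fixed constant [5]. We set $T_t=0$ if there is no such temperature. For a fixed profile $\mathcal S$ is continuous in $T$, so these temperatures form an open set. Therefore $S_3(T)\geq sT$ for all $T\geq T_t$.

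Suppose now that, at some temperature $T$,

$$
m_S^2\geq5T^2,\qquad\text{and}\qquad\bar{\mathcal S}[\varphi]\leq sT\ \text{ for some profile with }0\leq\varphi\leq v. \tag{18}
$$

This is a condition on the reference model only.

Take a sector with $N\leq n$ and $T_t\leq T$ that does not have the reference spectrum. If $E\leq\bar E$, Theorem 1 gives $\mathcal V<\bar{\mathcal V}$ for the profile in Eq. (18). Then $S_3(T)<sT$, which contradicts $T_t\leq T$. Hence $E>\bar E$, and Eq. (9) gives $\kappa>\bar\kappa$ and $m_{\max}>m_S$.

The uplift also limits the latent heat. Assume, as usual, that $v$ is the lowest point of the zero temperature potential in our field range. The contributions to $\epsilon$ are then bounded as follows.

- The vacuum part is at most $-W(1,0)$. By Eqs. (3) and (5) and $E\geq\bar E$, this is at most $m_h^2v^2(7-3\bar\kappa)/32$.
- The new scalars release at most their energy density in the symmetric phase. We write it as $N_\rho\rho_1$, where $N_\rho\leq N$.
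- The ring contribution is not positive, by Eq. (15).
- The top quark and the weak bosons release $g_1\rho_1=\sum_jn_j[\rho_j(0)-\rho_j(y_j)]$. Here $n_j=12,6,3$ for $t,W,Z$, and $y_j=m_j^2\varphi_B^2/(v^2T_t^2)$.

The energy density per state decreases with the mass and is given by

$$
\rho_j(y)=\frac{T^4}{2\pi^2}\sum_{k\geq1}(\pm1)^{k+1}\Big[\frac{3y}{k^2}K_2(k\sqrt y)+\frac{y^{3/2}}kK_1(k\sqrt y)\Big], \tag{19}
$$

with the lower sign for fermions. In particular, $g_1<19.5$ always. We have obtained our main result.

**Theorem 2.** *Let $(n,m_S,T)$ satisfy Eq. (18). Every sector of the form (1) with $N\leq n$ and $T_t\leq T$ obeys*

$$
E\geq\bar E,\qquad\kappa\geq\bar\kappa,\qquad m_{\max}\geq m_S, \tag{20}
$$

*and equality in any of these requires the reference spectrum. If the sector has a stable electroweak vacuum and undergoes a 1stOPT, then also*

$$
\epsilon\leq\frac{m_h^2v^2}{32}(7-3\bar\kappa)+(N_\rho+g_1)\,\rho_1. \tag{21}
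$$

If $m_S^2\geq12T^2$, the same proof with case (ii) gives the bounds on $E$, $\kappa$ and $\epsilon$ under the weaker assumption $N_T\leq n$, evaluated at $T$. Thermally inactive heavy fields therefore cannot be used to evade them.

**Optimality.** The reference potential increases on $1\leq x\leq4$. Cutting a profile off at $v$ then lowers both $\mathcal K$ and $\bar{\mathcal V}$, so the reference bounce lies in $[0,v]$. If the reference model nucleates at $\bar T_t\leq m_S/\sqrt5$, this bounce satisfies Eq. (18) with $T=\bar T_t$. For integer $n$ the reference model is itself in our class. At one loop it follows that

$$
\min\{\,T_t:\ N\leq n,\ \kappa\leq\bar\kappa\,\}=\bar T_t, \tag{22}
$$

and none of the bounds (20) can be improved.

Equivalently, suppose that measured values of $T_t$ and $\kappa$ are reproduced by the model (5) with some $n$ and $m_S\geq\sqrt5\,T_t$. Then the true sector has $N\geq n$, with equality only if it has the $O(n)$ spectrum.

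**Explicit bounds.** Condition (18) can be verified without solving the bounce equation. The slope of the reference potential at the origin is

$$
\bar W'(0,T)=-\frac{m_h^2v^2}8(5-3\bar\kappa)+\frac{T^2}{24}(nm_S^2+\Sigma),\qquad\Sigma=6m_t^2+6m_W^2+3m_Z^2 .
$$

When it is negative, profiles of small amplitude have arbitrarily small action. In that case $m_S^2/T^2>4\pi^2(\bar\kappa-\kappa_{\rm SM})/(5-3\bar\kappa)$, which exceeds 5 for $\bar\kappa\geq1.12$. We take $n=N$ and $\bar\kappa=\kappa$ and apply Theorem 1. Every sector with $1.12\leq\kappa<5/3$ then satisfies

$$
T_t^2\geq\frac{3m_h^2v^2(5-3\kappa)}{2\pi m_hv\sqrt{3N(\kappa-\kappa_{\rm SM})}+\Sigma}. \tag{23}
$$

At fixed $\kappa$ in this range, the number of fields must grow at least as $T_t^{-4}$ when $T_t\to0$.

For moderate $N$ we get stronger bounds from a Gaussian trial profile, a familiar choice in tunneling problems [19]. We first note that suitable truncations of the high temperature series are upper bounds at every temperature. With $y=M^2/T^2$, the thermal contribution of one bosonic or fermionic state to $\bar W/T^4$ is at most

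$$
\text{boson:}\quad\frac y{24}-\frac{y^{3/2}}{12\pi}+\frac{y^2(c_B-\ln y)}{64\pi^2}+\frac{\zeta(3)y^3}{768\pi^4},
$$

$$
\text{fermion:}\quad\frac y{48}-\frac{y^2(c_F-\ln y)}{64\pi^2}-\frac{7\zeta(3)y^3}{768\pi^4}+\frac{31\zeta(5)y^4}{8192\pi^6}, \tag{24}
$$

where $c_F=\frac32+2\ln\pi-2\gamma_E$ and $c_B=c_F+4\ln2$.

To see this, note that the third $M^2$ derivative of the sum of the vacuum and thermal loops is $\pm\frac T{32\pi}\sum_\nu(\nu^2+M^2)^{-3/2}$. The sum runs over Matsubara frequencies, and the lower sign is for fermions. For nonzero bosonic modes the summand is at most $|\nu|^{-3}$. For fermionic modes it is at least $|\nu|^{-3}-\frac32M^2|\nu|^{-5}$. We keep the bosonic zero mode exactly and integrate the other modes three times from $M^2=0$. The integration constants are the known terms through order $y^2$ [12], and Eq. (24) follows.

For the profile $x=e^{-r^2}$ one has

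$$
\mathcal K=\tfrac34\pi^{3/2}v^2,\qquad\int x^j\,d^3r=(\pi/j)^{3/2},\qquad\int x^2\ln x\,d^3r=-\tfrac34(\pi/2)^{3/2}.
$$

Let $L_B(y)$ and $L_F(y)$ be the expressions (24) after replacing $\ln y$ by $\ln y-\frac34$ and dividing each term of order $y^j$ by $j^{3/2}$. Then $\bar{\mathcal V}\leq-\pi^{3/2}T^4d$, where

$$
d=\frac{m_h^2v^2}{8T^4}\Big[5-3\bar\kappa+\frac{27\bar\kappa-35}{16\sqrt2}\Big]-nL_B\Big(\frac{m_S^2}{T^2}\Big)-L_{\rm SM},
$$

$$
L_{\rm SM}=12L_F\Big(\frac{m_t^2}{T^2}\Big)+6L_B\Big(\frac{m_W^2}{T^2}\Big)+3L_B\Big(\frac{m_Z^2}{T^2}\Big).
$$

For $d>0$, Eq. (17) gives

$$
\frac{\bar{\mathcal S}}T\leq\frac{\pi^{3/2}}{4\sqrt d}\Big(\frac vT\Big)^3. \tag{25}
$$

Table I lists cases in which this is below 140, so that Eq. (18) holds for any $s\geq140$. The entries follow by direct substitution of $(v,m_h,m_t,m_W,m_Z)=(246,125,173,80.4,91.2)$ GeV. These inputs give $\kappa_{\rm SM}=0.9081$, with $L_{\rm SM}=1.458$ at 70 GeV and $2.453$ at 50 GeV.

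For the last column we assume a stable vacuum and $\varphi_B\leq v$. The first two terms of Eq. (19) bound $\rho_j$ from below. They give $g_1<6$ at 70 GeV and $g_1<10$ at 50 GeV. We allow $g_*=106.75+N'$ with any $N_\rho\leq N'\leq N$, which covers both the free-gas energy density and the convention $N'=N$. Equation (21) then implies

$$
\alpha\leq\frac{m_h^2v^2(7-3\bar\kappa)/(32\rho_1)+g_1+n}{106.75+n} \tag{26}
$$

whenever the right side is below one. In that case the ratio increases with the number of fields, so $N'$ may be replaced by $n$.

| $T$ [GeV] | $n$ | $\bar\kappa$ | $m_S$ [GeV] | $nL_B$ | $d$ | bound on $\bar{\mathcal S}/T$ | bound on $\alpha$ |
|---|---|---|---|---|---|---|---|
| 70 | 4 | 1.57 | 368 | 1.334 | 0.243 | 123 | 0.17 |
| 70 | 12 | 1.42 | 262 | 2.670 | 0.241 | 124 | 0.24 |
| 70 | 24 | 1.28 | 204 | 3.858 | 0.299 | 111 | 0.32 |
| 50 | 4 | 1.72 | 388 | 2.475 | 1.607 | 131 | 0.37 |
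| 50 | 12 | 1.66 | 289 | 4.496 | 1.636 | 130 | 0.43 |
| 50 | 24 | 1.59 | 237 | 7.075 | 1.449 | 138 | 0.51 |
| 50 | 60 | 1.43 | 176 | 12.374 | 1.617 | 131 | 0.66 |

*Table I. Every sector with $N\leq n$ and $T_t\leq T$ has $\kappa\geq\bar\kappa$ and $m_{\max}\geq m_S$. If $T_t=T$, its strength $\alpha$ is below the last entry. The inputs are $T$, $n$ and $\bar\kappa$. The mass $m_S$ follows from Eq. (5) and is shown rounded down.*

For example, a signal with $T_t=70$ GeV and $\alpha\geq0.17$ cannot come from a single inert doublet of the form (1), whatever its mass splittings. At the same temperature, $\alpha\geq0.24$ requires at least 13 real scalars, and $\alpha\geq0.32$ requires at least 25. If colliders find $\kappa<1.42$, any transition at or below 70 GeV requires $N\geq13$.

Published numerical results indicate that little is lost in the mass bounds. The resummed $O(60)$ model of Ref. [6] reaches $T_t=50.3$ GeV at $m_S=183$ GeV. Our bound for all sectors with $N\leq60$ and $T_t\leq50$ GeV is $m_{\max}\geq176$ GeV.

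## IV. Conclusion

We have shown that the $O(N)$ model without a bare mass has the highest one-loop potential and the lowest transition temperature among all sectors of the form (1) with the same number of fields and the same $hhh$ coupling, provided that $m_S\geq\sqrt5\,T$. The sensitivity to $N$ and to the scalar mass, found in Ref. [5] for one model, thus becomes a set of inequalities for arbitrary masses and mixings. The bounds (20) are optimal at one loop and remain valid with ring resummation. The latent heat bound (21) constrains $N$ from the GW parameters alone.

These results concern the potential (2) with a canonical kinetic term, and they do not control higher loop or derivative corrections. Negative portal couplings, new fermions and transitions through a $Z_2$ breaking phase lie outside the class considered. We do not claim optimality for the resummed theory, for Eq. (21) or for the explicit bounds. We have not bounded $\tilde\beta$, whose measurement could strengthen the constraint on $N$.
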